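\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\SQ}{\mathrm{SQ}}

\begin{document}
\title{Distributed Light Spanners: Tight Bounds Beyond the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{lightness} of a spanner is its weight divided by the weight of a minimum spanning tree (MST). Elkin, Filtser and Neiman showed that a $(2k-1)(1+\eps)$-spanner of lightness $O_\eps(k\cdot n^{1/k})$ can be computed in $\tO_\eps(n^{\frac12+\frac1{4k+2}}+D)$ CONGEST rounds, where $D$ is the hop-diameter.

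We study the problem in terms of the target lightness $\Lambda\ge n^{1/k}$ and the time $Q$ that the network needs for part-wise aggregation. One can always take $Q=\tO(\sqrt n+D)$, and often much less. For all $k\ge2$ and fixed $\eps$, we give a deterministic algorithm for a $(2k-1)(1+\eps)$-spanner with lightness $O(\Lambda)$ and $O(\Lambda n)$ edges that runs in
\[
\tO\Big(Q+s^{\frac1{k-1}}+s^{\frac1k}\cdot\min\{Q,\sqrt s\}^{1-\frac1k}\Big)
\]
rounds, where $s=n/\Lambda$. For stretch below $2k+1$ we prove a matching lower bound for all $Q$ and $\Lambda$. It is unconditional for $k=2,3,5$, and otherwise assumes the girth conjecture.

In particular, lightness $O(n^{1/k})$ takes $\tO(\sqrt n+D)$ rounds on every network, $n^{1/k+o(1)}$ rounds on expanders, and $\tO(Q)$ rounds when $k=\Omega(\log n/\log\log n)$. The last bound is universally optimal when the topology is known. In contrast, constant stretch with lightness $n^{1-\Omega(1)}$ unconditionally requires $n^{\Omega(1)}$ rounds, even on networks where an MST takes polylogarithmic time.
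\end{abstract}

\section{Introduction}

Consider a connected $n$-vertex graph $G=(V,E,w)$ with positive edge weights and shortest path metric $d_G$. A spanning subgraph $H$ is a \emph{$t$-spanner}, or has \emph{stretch} $t$, if $d_H\le t\cdot d_G$. Its \emph{size} is its number of edges, and its \emph{lightness} is $w(H)/w(T)$, where $T$ is an MST of $G$.

We ask how many rounds a network needs in order to compute a light spanner of itself in the CONGEST model. We give upper and lower bounds that match both on the worst networks and at every level of network quality. Table~\ref{tab} lists some consequences.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
Setting & Lightness & Size & Rounds & Reference\\
\hline\hline
All networks, randomized & $O(kn^{1/k})$ & $O(kn^{1+1/k})$ & $\tO(n^{\frac12+\frac1{4k+2}}+D)$ & \cite{EFN20}\\
\hline
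All networks, deterministic & $O(n^{1/k})$ & $O(n^{1+1/k})$ & $\tO(\sqrt n+D)$ & Theorem~\ref{thm:main}\\
Constant $D$ and constant $k\ge3$ & $O(n^{1/k})$ & $O(n^{1+1/k})$ & $n^{1/2-\Omega(1)}$ & Theorem~\ref{thm:main}\\
Expanders & $O(n^{1/k})$ & $O(n^{1+1/k})$ & $n^{1/k+o(1)}$ & Theorem~\ref{thm:main}\\
$k=\Omega(\log n/\log\log n)$ & $O(n^{1/k})$ & $O(n^{1+1/k})$ & $\tO(Q)$ & Theorem~\ref{thm:main}\\
\hline
Any $Q$ and $n^{1/k}\le\Lambda\le n$ & $O(\Lambda)$ & $O(\Lambda n)$ & $\tO(R_k(Q,n/\Lambda))$ & Theorem~\ref{thm:main}\\
Lower bound, $\eps\le1/k$ & $\Lambda$ & any & $\tilde\Omega(R_k(Q,n/\Lambda))$ & Theorem~\ref{thm:lb}\\
\hline
\end{tabular}
\caption{Spanners of stretch $(2k-1)(1+\eps)$, for $k\ge2$ and fixed $\eps$. Here $Q$ is the time of part-wise aggregation, and $R_k$ is defined in \eqref{eq:R}. The last row assumes the girth conjecture unless $k\in\{2,3,5\}$.}\label{tab}
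\end{table}

\subsection{Light Spanners for General Graphs}

Every graph has a $(2k-1)$-spanner of size $O(n^{1+1/k})$ \cite{ADDJS93}. Chechik and Wulff-Nilsen \cite{CW18} showed that stretch $(2k-1)(1+\eps)$ also allows lightness $O_\eps(n^{1/k})$, which was later sharpened to $O(n^{1/k}/\eps)$ \cite{LS23,Bod24}. The dependence on $n$ is optimal under Erd\H{o}s' girth conjecture. Sequentially, such spanners can be built in near-linear time \cite{LS22,LS23}.

Distributed algorithms for sparse spanners are very fast \cite{BS07,EN17,BEG22}, but they do not control the weight. Elkin, Filtser and Neiman \cite{EFN20} gave the first CONGEST algorithm for light spanners of general graphs, and we know of no published improvement. Their algorithm is randomized and loses a factor of $k$ in size and lightness. Its running time exceeds their $\tilde\Omega(\sqrt n+D)$ lower bound by a factor of up to $n^{1/(4k+2)}$.

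That lower bound describes only the worst networks. A finer measure is the number $Q$ of rounds needed for \emph{part-wise aggregation} \cite{GH16}, that is, for computing a minimum or a sum in each of several disjoint connected vertex sets. An MST can be computed in $\tO(Q)$ rounds, and so can a minimum cut \cite{GZ22}. When the topology is known, $Q$ equals the \emph{shortcut quality} $\SQ(G)$ up to polylogarithmic factors, and these algorithms are \emph{universally optimal}, meaning near-optimal on every network \cite{HWZ21}. It is natural to ask whether light spanners behave in the same way.

\paragraph{Our results.}
For real $k\ge2$ and $Q,s\ge1$, define
\begin{equation}\label{eq:R}
R_k(Q,s)=Q+s^{\frac1{k-1}}+s^{\frac1k}\cdot\min\{Q,\sqrt s\}^{1-\frac1k}~.
\end{equation}
For every integer $k\ge2$, fixed $\eps$, and $n^{1/k}\le\Lambda\le n$, we deterministically compute a $(2k-1)(1+\eps)$-spanner of lightness $O(\Lambda)$ and size $O(\Lambda n)$ in $\tO(R_k(Q,n/\Lambda))$ rounds (Theorem~\ref{thm:main}). The constants in the size and lightness do not depend on $k$. For $\Lambda=n^{1/k}$ the time is
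\[
\tO\Big(Q+n^{\frac1k}+\min\Big\{(Q\cdot n^{\frac1k})^{1-\frac1k},~n^{\frac12-\frac1{2k^2}}\Big\}\Big)~.
\]
This is always $\tO(\sqrt n+D)$. It is $Q\cdot n^{o(1)}$ for $k=\omega(1)$, and $\tO(Q)$ for $k=\Omega(\log n/\log\log n)$.

For general $k$, the exponent of the polylogarithmic factor in our deterministic algorithm depends on $\eps$. A randomized version avoids this. For constant $k$ we get lightness $O(n^{1/k}/\eps)$ and size $O(n^{1+1/k})$ for \emph{every} $\eps\in(0,1)$, deterministically and in time independent of $\eps$. This matches the existential bound of \cite{LS23,Bod24}.

\subsection{Light Spanners Are Harder Than MST}

The lower bound of \cite{EFN20} is inherited from approximate MST \cite{DHK12}, so that approach cannot give more than $\tO(Q)$ on any network. We identify a second obstacle. After light edges are contracted, many edges become parallel. A light spanner must drop most of them, while keeping every essential edge that has no parallel copy.

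\paragraph{Our results.}
Under the girth conjecture, which is known for $k=2,3,5$, all three terms of \eqref{eq:R} are necessary. For all $Q\ge\log n$ and $\Lambda$ there is a network of shortcut quality $O(Q)$ on which stretch below $2k+1$ and lightness $\Lambda$ require $\tilde\Omega(R_k(Q,n/\Lambda))$ rounds (Theorem~\ref{thm:lb}). This holds even for randomized algorithms that know the topology. For example, the complexity of $(3+\eps)$-spanners of lightness $O(\Lambda)$ is $\tilde\Theta(Q+n/\Lambda)$.

With no conjecture, we prove a bound of $\tilde\Omega((n/\Lambda)^{1/(2k-1)})$ on networks with $Q=O(1)$ (Theorem~\ref{thm:sep}). Hence lightness $O(n^{1/k})$ can be achieved in $Q\cdot n^{o(1)}$ rounds if and only if $k=\omega(1)$, and in $\tO(Q)$ rounds if and only if $k=\Omega(\log n/\log\log n)$. For constant $k$ our bounds are tight for each value of $Q$, but we do not determine the complexity of each individual network.

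\subsection{Overview of Techniques}

\paragraph{A cluster hierarchy.}
As in \cite{EFN20}, we handle the edges of weight about $w$ by contracting clusters of diameter about $\eps w$ and taking a sparse spanner of the result. Summing over the scales loses a factor of $k$. The sequential algorithms of \cite{CW18,LS23} avoid this loss by giving the clusters credits, or potentials. We use their idea in a form that needs only aggregations. At each scale, all clusters with at least three neighbors are merged into shallow trees that branch, and branching releases enough potential to pay for them. Edges at the other clusters already have constant stretch. This suffices, because the factor $k$ matters only when $k$ is large.

\paragraph{Spanners of cluster graphs.}
Each of $N$ clusters has to choose about $N^{1/k}$ edges with distinct destinations. It can use $N^{1/k}$ aggregations, or a global broadcast as in \cite{EFN20}. It can also split into pieces of small hop-diameter that choose separately. This creates duplicates, but there is room for some, since $N^{1/k}\le\Lambda$. The best of the three options gives \eqref{eq:R}. We implement both the algorithm of Baswana and Sen \cite{BS07} and the random shift algorithm \cite{MPVX15,EN17,FGV21} in this way. To derandomize the shifts for large $k$, we first take coarse shifts from a Thorup--Zwick hierarchy \cite{TZ05}. Each cluster then depends on few sources, so the fine shifts need only a short seed. (See \cite{GGH23} for an earlier derandomization of shifts by repeated subsampling.)

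\paragraph{Lower bounds.}
Many sites hold subgraphs of one high-girth graph. A typical site must drop almost all of its edges, but it cannot drop an edge that no other site holds. We show that this forces it to solve set disjointness against the rest of the network. Duplicated high-girth graphs were used by Fern\'andez, Woodruff and Yasuda \cite{FWY20}, in a model where a coordinator must learn the spanner. In our setting the output stays distributed, and the weight bound is what forces communication. We also use symmetrization \cite{PVZ12}, and the paths-and-tree gadget of \cite{DHK12}.

\subsection{Organization}
Section~\ref{sec:hier} builds the hierarchy, and Section~\ref{sec:cluster} treats cluster graphs. The two are combined in Section~\ref{sec:light}. Section~\ref{sec:lb} contains the lower bounds.

\section{Preliminaries}

Weights are integers between $1$ and $\poly(n)$, with ties broken by identifiers. We write $T$ for the MST and $L=w(T)\ge n-1$. The lightest edge leaving any vertex set belongs to $T$. Logarithms are to base 2, $\tO$ hides factors polylogarithmic in $n$, and w.h.p.\ means with probability $1-1/\poly(n)$. In each CONGEST round, $O(\log n)$ bits may cross each edge in each direction. At the end, every vertex must know which of its edges are in the spanner. We assume that a BFS tree, of depth at most $D$, is available.

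A \emph{cluster} is a vertex set that induces a connected subgraph. It is named after a leader known to all its members. In \emph{part-wise aggregation} we are given disjoint clusters and an $O(\log n)$-bit value at each vertex, and each vertex must learn the minimum, or the sum, over its cluster. Our algorithms use a subroutine that does this within a known number $Q\ge D$ of rounds. We call them deterministic if they use no randomness outside this subroutine.

A \emph{shortcut} for disjoint clusters $P_1,P_2,\dots$ consists of subgraphs $H_1,H_2,\dots$ of $G$. Its quality is the largest hop-distance in $G[P_i]\cup H_i$ between two vertices of $P_i$, over all $i$, plus the largest number of subgraphs $H_i$ that share an edge. $\SQ(G)$ is the least quality achievable for every family of disjoint clusters. The following values of $Q$ are known:
\begin{itemize}
\item $\tO(\sqrt n+D)$ on every network, deterministically \cite{KP98,HHW18};
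\item $\tO(n^{\frac{D-2}{2D-2}})$ for constant $D\ge3$ \cite{KP21}, and $n^{o(1)}$ on expanders \cite{GKS17}, both w.h.p.;
\item $\tO(\SQ(G))$ w.h.p.\ when the vertices know the unweighted graph \cite{HWZ21}.
\end{itemize}

We use the following standard deterministic tools. If every cluster points to at most one adjacent cluster, then a proper $O(1)$-coloring of the pointer graph, and a maximal matching in it, take $O(\log^*n)$ aggregations \cite{CV86}. Thus Bor\r{u}vka's algorithm finds $T$ in $\tO(Q)$ rounds. A maximal independent set of a bounded-degree graph takes $O(\log^*n)$ rounds of that graph \cite{GPS88}. For $h\ge1$, a connected $m$-vertex graph can be partitioned into $O(1+m/h)$ trees of depth $O(h)$ in $\tO(h)$ rounds \cite{KP98}. Finally, we use conditional expectations as in \cite{CPS17}.

\begin{lemma}\label{lem:cond}
Suppose that each vertex $v$ knows a function $f_v:\{0,1\}^b\to\{0,1,\dots,\poly(n)\}$. In $D\cdot\poly(b,\log n)$ rounds, all vertices can deterministically agree on a seed $z$ for which $\sum_vf_v(z)$ is at most its average over all seeds.
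\end{lemma}
\begin{proof}
Fix the bits one by one. For both values of the next bit, sum the conditional expectations of the $f_v$ over the BFS tree, and choose the smaller sum. These numbers have $O(b+\log n)$ bits.
\end{proof}

Note that $R_k(Q,s)$ is nonincreasing in $k$, and that $R_k(Q,as)\le a\cdot R_k(Q,s)$ for $a\ge1$. If $k\ge\log n$, then $n^{1/k}\le2$ and $R_k(Q,n)=O(Q)$. So in the upper bounds we may assume $2\le k\le\lceil\log n\rceil$.

\section{A Hierarchy of Clusters}\label{sec:hier}

Set $w_j=8^j$ and $J=\lceil\log_8L\rceil=O(\log n)$. We construct partitions $\C_0,\dots,\C_{J+3}$ of $V$ into clusters. The partition $\C_0$ consists of singletons, and each partition refines the next. Let $\K_j$ be the simple graph on $\C_j$ in which two clusters are adjacent if an edge of weight at most $w_j$ joins them. A cluster of $\C_j$ is \emph{busy} if its degree in $\K_j$ is at least 3.

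\begin{lemma}[Hierarchy]\label{lem:hier}
In $\tO(Q)$ rounds one can deterministically compute such partitions, and a subgraph $S\supseteq T$ with $O(n)$ edges and weight $O(L)$, so that the following hold for $0\le j\le J$.
\begin{enumerate}
\item $|\C_j|\cdot w_j=O(L)$, and $d_S(u,v)\le2^{11}w_j$ whenever $u,v$ lie in the same cluster of $\C_j$.
\item If $\{u,v\}\in E$ has weight at most $w_j$, and the cluster of $u$ in $\C_j$ is not busy, then $d_S(u,v)\le2^{13}w_j$.
\item Let $p\ge1$ be an integer and $i(j)=\max\{j-p,0\}$. Let $a_j$ count the clusters of $\C_{i(j)}$ that have an outgoing edge of weight at most $w_j$. Let $b_j$ count the clusters of $\C_{i(j)}$ contained in busy clusters of $\C_j$. Then
\[
\sum_{j\le J}a_j=O(pn)\qquad\text{and}\qquad\sum_{j\le J}b_j\cdot w_{i(j)}=O(pL)~.
\]
\end{enumerate}
\end{lemma}

\subsection{The Construction}

Let $r_j=32w_j$. Every cluster $A$ has a \emph{potential} $\phi(A)$, which is an upper bound on $d_S(u,v)$ for $u,v\in A$. Initially $S=T$ and every singleton has potential $r_0$. To \emph{merge} a tree, whose nodes are clusters and whose edges are edges of $G$, we replace the clusters by their union and add the edges to $S$. The new potential is the largest sum of potentials and edge weights along a path of the tree. Our trees have constant depth, so disjoint trees can be merged in $O(Q)$ rounds.

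Phase $j$, for $0\le j\le J+2$, turns $\C_j$ into $\C_{j+1}$ in three steps. At its start we will have
\begin{equation}\label{eq:inv}
r_j\le\phi(A)\le64r_j\qquad\text{for all }A\in\C_j~.
\end{equation}

\paragraph{Step 1: links.}
This step is performed only if $j\le J$. Call an edge $\{A,B\}$ of $\K_j$ \emph{missing} if one of $A,B$ is not busy, and no edge of $T$ of weight at most $w_j$ joins them. For each missing edge, add to $S$ the lightest edge between $A$ and $B$. We call it a \emph{link}.

\paragraph{Step 2: stars.}
We first find disjoint stars in $\K_j$, each with at least three leaves, so that every busy cluster is in a star or adjacent to one. Call a cluster \emph{free} while it has not been used. Every busy $A$ chooses three distinct neighbors $f_1(A),f_2(A),f_3(A)$. For $a=1,2,3$ in turn, color the pointer graph of $f_a$ properly with $O(1)$ colors, and go over the colors. Each free cluster of the current color that is the $f_a$-image of at least three free clusters forms a star with them. These stars are disjoint.

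Now every free cluster receives at most six pointers from free clusters. Hence the sets $\{A,f_1(A),f_2(A),f_3(A)\}$ that consist of free clusters have an intersection graph of bounded degree, and a round of this graph costs $O(1)$ aggregations. Add a maximal disjoint family of these sets as stars. By maximality, the stars have the required property.

Next, do the following twice: every free cluster adjacent in $\K_j$ to a used cluster attaches itself to one, and becomes used. We obtain trees of depth at most 3 that cover all busy clusters and all their neighbors. Merge these trees, using edges of weight at most $w_j$. Let $m_j$ be their total number of nodes.

\paragraph{Step 3: growth.}
Do the following for $x=2r_j,4r_j,8r_j$. Every cluster with $\phi<x$ and no outgoing edge of weight at most $x$ has its potential \emph{raised} to $x$. The remaining clusters with $\phi<x$ are \emph{small}, and each of them points along its lightest outgoing edge. Compute a maximal matching of the pointers between small clusters. An unmatched small cluster points to a cluster that is matched or not small. So the matching, together with the pointers of the unmatched small clusters, forms stars around clusters that are not small, and double stars around matched pairs. Merge them.

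\subsection{Analysis}

Each phase takes $O(\log^*n)$ aggregations, which gives the running time.

\paragraph{The invariant.}
After Step 2 all potentials lie between $r_j$ and $7\cdot64r_j+6w_j\le449r_j$. Suppose that before growth with threshold $x$ they lie in $[x/2,U]$, where $U\ge3x$. A star gets potential in $[x,U+4x]$, and a double star gets potential in $[x,7x]$. So afterwards all potentials lie in $[x,U+4x]$. At the end of the phase they lie in $[8r_j,505r_j]$, which proves \eqref{eq:inv} for $j+1$.

The distance bound of item 1 follows, as $64r_j=2^{11}w_j$. In item 2, the clusters of $u$ and $v$ are equal or are joined by an edge of $S$ of weight at most $w_j$. Hence $d_S(u,v)\le(2^{12}+1)w_j$.

\paragraph{The total potential.}
Initially the total potential is $32n=O(L)$. Consider a tree with $m\ge4$ nodes merged in Step 2. A path in it has at most 7 nodes, and misses at least one node since the root has degree at least 3. So it misses at least $m/8$ nodes, and the merge lowers the total potential by at least
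\begin{equation}\label{eq:drop}
mr_j/8-6w_j\ge2mw_j~.
\end{equation}

A merge in Step 3 increases the total by at most the weight of its edges. These edges belong to $T$ and each is used once, so they contribute at most $L$. When a cluster other than $V$ is raised to $x$, charge the increase to its lightest outgoing edge $e\in T$, which has $w(e)>x$. The thresholds are distinct powers of two, and $e$ is charged at most twice per threshold, so $e$ pays at most $4w(e)$. Raising $V$ costs at most $r_{J+3}=O(L)$ overall.

Thus all increases sum to $O(L)$. The total potential is therefore always $O(L)$, which with \eqref{eq:inv} completes item 1. Let $\Delta_j$ be the sum of the decreases, over those merges of phase $j$ that decrease the total. Then
\begin{equation}\label{eq:delta}
\sum_j\Delta_j=O(L)\qquad\text{and, by \eqref{eq:drop},}\qquad m_jw_j\le\Delta_j~.
\end{equation}

\paragraph{Counting clusters.}
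Fix $i\le j\le J$. Every merge of phases $i,\dots,j-1$ takes place within one cluster of $\C_j$. So at the start of phase $i$, the clusters contained in busy clusters of $\C_j$ have total potential at most $64r_jm_j+\Delta_i+\dots+\Delta_{j-1}$. Each of them has potential at least $r_i$. Hence $b_jw_{i(j)}=O(\Delta_{i(j)}+\dots+\Delta_j)$, and these terms sum to $O(pL)$.

Next, let $A\in\C_i$ have an outgoing edge of weight at most $w_j$. If $A$ were also a cluster of $\C_{j+3}$, it would be neither merged nor raised in phases $j,j+1,j+2$. Its potential would stay at most $64r_j<r_{j+3}$, contradicting \eqref{eq:inv}. So every such $A$ is merged before phase $j+3$, and the number of such clusters is at most
\begin{equation}\label{eq:count}
2\,(|\C_i|-|\C_{j+3}|)~.
\end{equation}
Summing with $i=i(j)$ gives $\sum_ja_j\le2(p+3)n$. This proves item 3.

\paragraph{Size and weight of $S$.}
The merges add fewer than $n$ edges. Those outside $T$ weigh at most $\sum_jm_jw_j=O(L)$. A cluster that is not busy has at most two links in a phase, so \eqref{eq:count} with $i=j$ shows that there are $O(n)$ links.

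To bound their weight, delete the busy clusters from $\K_j$, and let $Z$ be a component of the rest. All nodes of $Z$ have degree at most 2 in $\K_j$. If two missing edges touched $Z$, they would be the only edges of $\K_j$ leaving the part of $Z$ between them. The lightest edge of $G$ leaving that part is in $T$ and has weight at most $w_j$, a contradiction. So each $Z$ accounts for at most one link.

Either $Z$ contains a neighbor of a busy cluster, which is counted in $m_j$, or $Z$ is a component of $\K_j$. The number of components of $\K_j$ is at most $c_j=1+|\{e\in T:w(e)>w_j\}|$, and $\sum_{j\le J}c_jw_j\le\frac87(w_J+L)$. By \eqref{eq:delta}, the links weigh at most $\sum_{j\le J}(m_j+c_j)w_j=O(L)$. This completes the proof of Lemma~\ref{lem:hier}.

\section{Sparse Spanners of Cluster Graphs}\label{sec:cluster}

A \emph{cluster graph} $\G$ consists of $N$ disjoint clusters, called \emph{nodes}, and a set of edges of $G$ that join distinct nodes. We view $\G$ as a multigraph on the nodes. Throughout this section we fix a parameter $\sigma\ge1$, and aim for spanners of $\G$ with about
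\[
B=N^{1+1/k}+Nn/\sigma
\]
edges.

\subsection{Pieces and Lists}

We partition every node into connected \emph{pieces}. The edges of a piece are the edges of $\G$ with an endpoint in it. In a \emph{list query of length $q$}, each vertex holds items of $O(\log n)$ bits, each with a key and a value. Ties between values are broken consistently. Within a piece, keep only the item of smallest value for each key, and sort these items by value. All vertices of the piece must learn the first $q$ of them, or all of them if there are fewer. A list with $q$ entries is \emph{full}.

\begin{lemma}\label{lem:pieces}
The nodes can be partitioned into $M$ pieces, with $M\cdot N^{1/k}=O(B)$, so that both the partition and any list query of length $q=\tO(N^{1/k})$ are computed deterministically in $\tO(R_k(Q,\sigma))$ rounds.
\end{lemma}
\begin{proof}
Let $h=\sigma/N^{1-1/k}$. It suffices to have $M=O(N+n/h)$. If $h\le1$, let the pieces be single vertices, so that queries need no communication. Otherwise $N^{1/k}<\sigma^{1/(k-1)}$, and we use the fastest of three methods.

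\emph{Small pieces.} Partition the nodes into $O(N+n/h)$ trees of depth $O(h)$. Each tree vertex sends the list of its subtree to its parent, in order. The first $a$ entries of this list are determined by its own items and the first $a$ entries from each child. So the lists can be pipelined, and a query takes $O(h+q)$ rounds.

\emph{Aggregation.} Each node is a single piece, and repeatedly finds its smallest item with a new key. A query takes $O(qQ)$ rounds.

\emph{Broadcast.} Each node is a single piece. The $N$ lists are pipelined up the BFS tree one after another, and then broadcast. A query takes $O(D+Nq)$ rounds.

The best time is $\tO(D+N^{1/k}+\min\{h,QN^{1/k},N^{1+1/k}\})$. The minimum is at most each of the two weighted geometric means
\[
h^{\frac1k}\big(QN^{\frac1k}\big)^{1-\frac1k}=\sigma^{\frac1k}Q^{1-\frac1k}\qquad\text{and}\qquad h^{\frac{k+1}{2k}}\big(N^{1+\frac1k}\big)^{\frac{k-1}{2k}}=\sigma^{\frac1k}(\sqrt\sigma)^{1-\frac1k}~.\qedhere
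\]
\end{proof}

The next lemma replaces random sampling. Similar hitting set arguments appear in \cite{CPS17,BEG22,GGH23}.

\begin{lemma}\label{lem:hit}
Let $2\le d\le\poly(n)$ and $q=\lceil Cd\log n\rceil$, for a large constant $C$. Let $U$ be a set of nodes. Suppose that each of $M\le n$ vertices knows a list of at most $q$ distinct elements of $U$. In $\tO(D)$ rounds one can deterministically choose $U'\subseteq U$ such that
\begin{enumerate}
\item $|U'|\le|U|/d$, and $U'$ meets every list with $q$ entries;
\item the maximal prefixes of the lists that avoid $U'$ have total length $O(dM)$.
\end{enumerate}
Every vertex can tell from the name of an element of $U$ whether it is in $U'$.
\end{lemma}
\begin{proof}
Let $d'$ be the power of two in $[3d,6d)$. Sample each element with probability $1/d'$, using a $\Theta(\log n)$-wise independent hash function with a seed of $O(\log^2n)$ bits. For even $t\ge4$, a sum of $t$-wise independent indicators with mean $\mu$ vanishes with probability at most $8(t/\mu+t^2/\mu^2)^{t/2}$ \cite{BR94}. With $t=\Theta(\log n)$, a list with $q$ entries is missed with probability at most $1/(4n)$. With $t=4$, a prefix of length $a\ge d'$ is missed with probability $O((d'/a)^2)$. Hence the total length $X$ of the prefixes in item 2 has expectation at most $cd'M$, for an integer constant $c$.

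Let $Y$ be the number of missed lists with $q$ entries. The quantity $d'|U'|/|U|+X/(cd'M)+4Y$ has expectation at most 3, and is a sum of locally known functions of the seed. After clearing denominators, Lemma~\ref{lem:cond} finds a seed for which it is at most 3. Both items follow.
\end{proof}

\subsection{Weighted Cluster Graphs}

We run a version of the algorithm of \cite{BS07} in which each piece chooses its own edges.

\begin{lemma}\label{lem:bs}
A $(2k-1)$-spanner of $\G$ with $O(kB)$ edges can be computed deterministically in $\tO(R_k(Q,\sigma))$ rounds.
\end{lemma}
\begin{proof}
Let $d=2N^{1/k}$, and take the pieces of Lemma~\ref{lem:pieces}. Before iteration $i=0,\dots,k-1$ we have a set $U_i$ of at most $N/d^i$ nodes and a set of \emph{live} edges, with the following invariant. Every node $v$ with a live edge has a center $c_i(v)\in U_i$, and a walk to it of at most $i$ spanner edges, none heavier than any live edge at $v$. Initially all edges are live, $U_0$ contains all nodes, and $c_0(v)=v$.

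In iteration $i$, a live edge $e$ from a piece to another node $u$ gives that piece an item with key $c_i(u)$ and value $w(e)$. Make a list query of length $\lceil Cd\log n\rceil$, and obtain $U_{i+1}\subseteq U_i$ from Lemma~\ref{lem:hit}. Each piece takes the prefix of its list up to and including the first key in $U_{i+1}$, or the whole list if there is no such key. It adds the edges of this prefix to the spanner, and kills all its live edges whose keys occur in the prefix. In total, $O(dM)=O(B)$ edges are added.

Suppose that a piece of $v$ kills $e=\{v,u\}$. Then it added an edge $\{v,u'\}$, no heavier than $e$, with $c_i(u')=c_i(u)$. This edge and the walks of $u'$ and $u$ connect $v$ to $u$ by at most $2i+1\le2k-1$ edges, none heavier than $e$.

A list that misses $U_{i+1}$ is not full, so its piece kills all its live edges. Suppose that $v$ still has a live edge. Then some piece of $v$ added an edge with key in $U_{i+1}$. Let $f=\{v,u'\}$ be the lightest such edge over the pieces of $v$, and set $c_{i+1}(v)=c_i(u')$. A surviving edge of a piece is at least as heavy as the last edge of its prefix, so no surviving edge at $v$ is lighter than $f$. The old walk of $u'$ has no edge heavier than $f$, since $f$ was live at $u'$. So $f$ followed by that walk restores the invariant.

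Since $|U_k|<1$, no edge survives the last iteration. Each iteration uses one list query and $\tO(Q)$ further rounds.
\end{proof}

\subsection{Unweighted Cluster Graphs}

We now ignore the weights and remove the factor $k$. Let $\dist$ be the hop-distance in $\G$. Using the names, give the nodes distinct numbers $\theta_x\in[0,1)$. For an integer $K$, a \emph{$K$-shift} gives each node $x$ a value $\rho(x)\in\theta_x+\{0,\dots,K-1\}$. Define
\[
\mu(v)=\max_x\{\rho(x)-\dist(x,v)\}\ge0~,\qquad F(v)=\{x:\rho(x)-\dist(x,v)>\mu(v)-1\}~.
\]
Let $c(v)$ be the unique node attaining $\mu(v)$. The next two lemmas adapt the analysis of \cite{MPVX15,EN17,FGV21}.

\begin{lemma}\label{lem:shift}
Given a $K$-shift, one can compute a $(2K-1)$-spanner of $\G$ in which each piece of each node $v$ contributes at most $|F(v)|$ edges. This takes $O(KQ)$ rounds and one list query, of any length at least $\max_v|F(v)|$.
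\end{lemma}
\begin{proof}
Since $\mu(v)\ge0$, we have $\dist(c(v),v)\le K-1$. So $K$ Bellman--Ford iterations compute $\mu$ and $c$. Each piece of $v$ considers its edges to nodes $u$ with $\mu(u)>\mu(v)$. For every value of $c(u)$ that occurs, it adds one such edge with the largest $\mu(u)$. All these values lie in $F(v)$, so one list query suffices.

If $c(v)\ne v$, the next node $u$ on a shortest path from $v$ to $c(v)$ has $c(u)=c(v)$ and $\mu(u)=\mu(v)+1$, the largest value possible for a neighbor. So $v$ gets an edge to some node with these two properties, and such a node is one step closer to $c(v)$. By induction, the spanner connects $v$ to $c(v)$ by at most $K-1$ edges.

Now take an edge $\{u,v\}$. If $c(u)=c(v)$, we are done. Otherwise $\mu(u)\ne\mu(v)$, say $\mu(u)>\mu(v)$. Then $v$ has a spanner edge to a node with center $c(u)$, which gives a walk to $u$ of length at most $2K-1$.
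\end{proof}

Let $\mathrm{Geo}(d,g)$ be the distribution on $\{0,\dots,g\}$ with $\Pr[\gamma\ge a]=d^{-a}$ for $0\le a\le g$.

\begin{lemma}\label{lem:geo}
Let $z_1,\dots,z_m$ be reals, and let $\gamma_1,\dots,\gamma_m\sim\mathrm{Geo}(d,g)$ be independent. The expected number of indices $i$ with $z_i+\gamma_i>\max_j(z_j+\gamma_j)-1$ is at most $d+md^{-g}$.
\end{lemma}
\begin{proof}
For $a<g$ we have $\Pr[\gamma_i=a]\le d\cdot\Pr[\gamma_i=a+1]$. Let $y_i=\max_{j\ne i}(z_j+\gamma_j)$. Conditioning on $y_i$ gives
\[
\Pr[\gamma_i<g\text{ and }z_i+\gamma_i+1>y_i]\le d\cdot\Pr[z_i+\gamma_i>y_i]~.
\]
The events on the right are disjoint for different $i$. The indices with $\gamma_i=g$ add $md^{-g}$ in expectation.
\end{proof}

\begin{lemma}\label{lem:rand}
A $(2k-1)$-spanner of the unweighted graph $\G$ with $O(B)$ edges can be computed w.h.p.\ in $\tO(R_k(Q,\sigma))$ rounds.
\end{lemma}
\begin{proof}
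Let $d$ be the power of two in $[2N^{1/k},4N^{1/k})$. Use the $k$-shift $\rho(x)=\theta_x+\gamma_x$, with independent $\gamma_x\sim\mathrm{Geo}(d,k-1)$. Lemma~\ref{lem:geo} gives $\E|F(v)|\le2d$.

We also need a tail bound. Order the nodes by decreasing $\theta_x-\dist(x,v)$. A node $x\in F(v)$ with $\gamma_x=a$ precedes all nodes with $\gamma>a$. For $a<k-1$, each node with $\gamma\ge a$ has $\gamma>a$ independently with probability $1/d$, so w.h.p.\ there are $O(d\log n)$ such nodes $x$. The same bound holds for $a=k-1$, because at most $d$ nodes have this value in expectation. So w.h.p.\ lists of length $O(kd\log n)$ suffice.

Apply Lemmas~\ref{lem:pieces} and~\ref{lem:shift}. The expected size is $O(dM)=O(B)$. Repeat $O(\log n)$ times and keep the smallest spanner.
\end{proof}

When $n^{1/k}$ is polylogarithmic, a small loss in stretch removes the randomness.

\begin{lemma}\label{lem:det}
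Let $\eps\le1/2$, let $n$ be large enough in terms of $\eps$, and suppose that $n^{1/k}\le(\log n)^{6/\eps}$. A $(2k-1)(1+O(\eps))$-spanner of the unweighted graph $\G$ with $O(n^{1/k}N)$ edges can be computed deterministically in $Q\cdot(\log n)^{O(1/\eps^2)}$ rounds.
\end{lemma}
\begin{proof}
Here each node is a single piece, and list queries use aggregation. Let $d$ be the power of two in $[2n^{1/k},4n^{1/k})$. Let $g$ be the least integer with $g\ge1/\eps$ and $d^{\eps g}\ge\log^2n$. Set
\[
b=d^g/\log^2n~,\qquad I=\lfloor\log_bn\rfloor~,\qquad K=(g+1)(I+1)~.
\]
Then $2\le d^{(1-\eps)g}\le b\le(\log n)^{O(1/\eps^2)}$, and $I\le k/((1-\eps)g)$. Moreover $g=O(\eps^{-1}\log\log n)$ and $k\ge\eps\log n/(6\log\log n)$, so $g+1\le\eps k$ for large $n$. Therefore
\[
K\le\tfrac{1+\eps}{1-\eps}\cdot k+g+1\le(1+O(\eps))k~.
\]

\emph{Coarse shifts.} Let $U_0$ be the set of all nodes, and $q=\lceil Cb\log n\rceil$. For $i=0,\dots,I$, each node $v$ lists the $q$ elements $x\in U_i$ with the smallest $\dist(x,v)-\theta_x$, among those with $\dist(x,v)\le K$. An element listed by $v$ is also listed by every node on a shortest path from it to $v$. So $K$ Bellman--Ford iterations, each a list query, compute the lists and the distances. Obtain $U_{i+1}$ from Lemma~\ref{lem:hit}, with $b$ in the role of $d$. Then $U_{I+1}=\emptyset$. Let $\lambda_x=\max\{i:x\in U_i\}$. Let $Y(v)$ be the union of the lists of $v$, so that $|Y(v)|\le y:=(I+1)q=O(d^g)$.

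\emph{Fine shifts.} For any values $\gamma_x\in\{0,\dots,g\}$, the function $\rho(x)=\theta_x+(g+1)\lambda_x+\gamma_x$ is a $K$-shift. We claim that $F(v)\subseteq Y(v)$. Let $x\in F(v)$ and $i=\lambda_x$. Then $\dist(x,v)\le K$. If $x$ is not in the $i$-th list of $v$, this list is full. So it contains some $x'\in U_{i+1}$, and $\theta_{x'}-\dist(x',v)>\theta_x-\dist(x,v)$. It follows that
\[
\rho(x')-\dist(x',v)>\rho(x)-\dist(x,v)+(g+1)-g~,
\]
which contradicts $x\in F(v)$.

In particular $c(v)\in Y(v)$. So $|F(v)|$ is a function, known to $v$, of the values $\gamma_x$ with $x\in Y(v)$. Draw the $\gamma_x$ from $\mathrm{Geo}(d,g)$ in a $y$-wise independent way, using a seed of $O(y\log n)$ bits. Lemma~\ref{lem:geo}, applied to $Y(v)$, gives $\E|F(v)|\le d+yd^{-g}=O(d)$. Lemma~\ref{lem:cond} finds a seed with $\sum_v|F(v)|=O(dN)$. Now apply Lemma~\ref{lem:shift} with lists of length $y$. The total time is $Q\cdot\poly(b,\log n)$.
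\end{proof}

\section{Distributed Light Spanner}\label{sec:light}

\begin{theorem}[Light Spanner]\label{thm:main}
Let $G$ be a weighted $n$-vertex network in which part-wise aggregation takes $Q\ge D$ rounds. Let $k\ge2$ be an integer, $\eps\in(0,1)$, $n^{1/k}\le\Lambda\le n$, and $R=R_k(Q,n/\Lambda)$. A $(2k-1)(1+\eps)$-spanner of $G$ can be computed in the CONGEST model with each of the following guarantees.
\begin{enumerate}
\item[(a)] Deterministically in $\tO(R)$ rounds, with size $O(k\Lambda n)$ and lightness $O(k^2\Lambda/\eps)$.
\item[(b)] W.h.p.\ in $\tO(R/\eps)$ rounds, with size $O(\eps^{-1}\log\frac2\eps\cdot\Lambda n)$ and lightness $O(\eps^{-2}\log\frac2\eps\cdot\Lambda)$.
\item[(c)] Deterministically in $R\cdot(\log n)^{O(1/\eps^2)}$ rounds, with size $O_\eps(\Lambda n)$ and lightness $O_\eps(\Lambda)$.
\end{enumerate}
\end{theorem}

We assume $\eps\le1/2$ and prove stretch $(2k-1)(1+O(\eps))$. The theorem then follows by rescaling $\eps$.

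\subsection{Spanner Construction}

Compute the hierarchy and the subgraph $S$ of Lemma~\ref{lem:hier}. Let $p$ be the least integer with $8^p\ge2^{14}/\eps$, and let $i(j)=\max\{j-p,0\}$. For $0\le j\le J$, let $E_j$ be the set of edges with weight in $(w_j/8,w_j]$.

Discard from $E_j$ the edges that lie inside a cluster of $\C_{i(j)}$. If $k>2^{15}$, also discard those with an endpoint in a cluster of $\C_j$ that is not busy. Let $\G_j$ be the cluster graph formed by the remaining edges and the $N_j$ clusters of $\C_{i(j)}$ that they touch. With $\sigma=(n/\Lambda)\log n$, we compute a spanner $H_j$ of each nonempty $\G_j$, and output $H=S\cup\bigcup_jH_j$.

For part (a), $H_j$ is given by Lemma~\ref{lem:bs}, with one exception. The classes $E_j$ with $w_j\le L/(\eps n)$ are handled together and with no discarding, by one application of Lemma~\ref{lem:bs} whose nodes are the $n$ vertices. We add the resulting spanner $H'$ to $H$.

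For part (b), split the edges of $\G_j$ into $O(1/\eps)$ groups, such that weights within a group differ by a factor of at most $1+\eps$. Apply Lemma~\ref{lem:rand} to each group, and let $H_j$ be the union.

There are $O(\log n)$ classes and $R_k(Q,\sigma)\le R\log n$, so the running times are as claimed. Setting $\chi=k$ in part (a) and $\chi=1/\eps$ in part (b), we have
\begin{equation}\label{eq:Hj}
|H_j|=O(\chi)\cdot\Big(N_j^{1+1/k}+\frac{\Lambda N_j}{\log n}\Big)=O(\chi\Lambda N_j)~.
\end{equation}

\subsection{Analysis}

\paragraph{Stretch.}
It is enough to bound the stretch of each edge $e=\{u,v\}$. Edges heavier than $w_J\ge L$ are spanned by $T$, and edges handled by $H'$ have stretch $2k-1$. So let $e\in E_j$. By item 1 of Lemma~\ref{lem:hier} and the choice of $p$, the clusters of $\C_{i(j)}$ have diameter at most $\eps w_j/8$ in $S$. (For $j<p$ they are singletons.) This covers the case where $e$ lies inside such a cluster. If $e$ was discarded by the second rule, item 2 gives $d_S(u,v)\le2^{16}w(e)\le(2k-1)w(e)$.

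Otherwise $H_j$ connects the clusters of $u$ and $v$ by a path of $m\ge1$ edges and of weight $W\le(2k-1)(1+O(\eps))w(e)$. Note that $W\ge mw_j/8$. Crossing the $m+1$ clusters of this path in $S$ adds at most $2m\cdot\eps w_j/8\le2\eps W$.

\paragraph{Lightness.}
Since $w_j=O(w_{i(j)}/\eps)$, item 1 of Lemma~\ref{lem:hier} gives
\begin{equation}\label{eq:Nj}
N_j\le\min\{n,~O(L/(\eps w_j))\}~.
\end{equation}
Hence $\sum_jw_j\cdot\Lambda N_j/\log n=O(\Lambda L/\eps)$. We claim that
\begin{equation}\label{eq:sum}
\sum_jw_jN_j^{1+1/k}=O\big(\min\{k,p\}\cdot n^{1/k}L/\eps\big)~.
\end{equation}
Let $w^*=L/(\eps n)$. The terms with $w_j\le w^*$ sum to $O(w^*n^{1+1/k})$. By \eqref{eq:Nj}, each other term is $O(w^*n^{1+1/k}(w^*/w_j)^{1/k})$, and these bounds form a geometric series with ratio $8^{-1/k}$. This proves \eqref{eq:sum} with the factor $k$, which is all that is needed when $k\le2^{15}$. When $k>2^{15}$ we have $N_j\le b_j$, so item 3 gives
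\begin{equation}\label{eq:busy}
\sum_jw_jN_j=O(pL/\eps)~,
\end{equation}
which proves \eqref{eq:sum} with the factor $p$.

By \eqref{eq:Hj}, the $H_j$ have total weight $O(\chi\min\{k,p\}\Lambda L/\eps)$. In addition $w(S)=O(L)$. In part (a), $H'$ has $O(k\Lambda n)$ edges of weight at most $w^*$, so $w(H')=O(k\Lambda L/\eps)$. As $p=O(\log\frac2\eps)$, the lightness bounds of (a) and (b) follow.

\paragraph{Sparsity.}
In part (b), $\sum_jN_j\le\sum_ja_j=O(pn)$. In part (a), the graphs $\G_j$ are used only for $w_j>w^*$, and for these classes $\sum_jN_j=O(n)$ by \eqref{eq:Nj}. The size bounds now follow from \eqref{eq:Hj}, $|S|=O(n)$ and $|H'|=O(k\Lambda n)$.

\paragraph{Proof of part (c).}
If $k\le\max\{2^{15},2/\eps\}$, or if $n$ is too small for Lemma~\ref{lem:det}, then $k=O_\eps(1)$ and part (a) suffices. Assume otherwise.

Suppose that $n^{1/k}>(\log n)^{6/\eps}$. Let $k'=\lfloor(1+\eps)k\rfloor\ge(1+\eps/2)k$. Then $\frac1k-\frac1{k'}\ge\frac{\eps}{3k}$, so $\Lambda'=\Lambda/\log^2n$ is at least $n^{1/k'}$. Apply part (a) with $k'$ and $\Lambda'$. Since $k'=O(\log n)$, the size is $O(\Lambda n)$ and the lightness is $O(\Lambda/\eps)$. The stretch is $(2k-1)(1+O(\eps))$, and $R_{k'}(Q,n/\Lambda')\le R\log^2n$.

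In the remaining case, run the algorithm of part (b) with Lemma~\ref{lem:det} in place of Lemma~\ref{lem:rand}. Then $|H_j|=O(n^{1/k}N_j/\eps)$. The lightness follows from \eqref{eq:busy}, and the size from $\sum_jN_j=O(pn)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lb}

Let $2\le k\le n$ be an integer. A \emph{$(k,\Lambda)$-algorithm} for a network is one that, for every choice of weights, outputs with probability at least $2/3$ a spanner of stretch less than $2k+1$ and lightness at most $\Lambda$. It may know the unweighted network and use shared randomness. Throughout, $n$ is sufficiently large.

We say that a real $\kappa\ge k$ is \emph{admissible}, with constant $c>0$, if for every $N\ge2$ some $N$-vertex graph of girth at least $2k+2$ has at least $cN^{1+1/\kappa}$ edges. The girth conjecture says that $\kappa=k$ is admissible. For $k=2,3,5$ this follows from the incidence graphs of projective planes and of generalized quadrangles and hexagons \cite{Ben66}.

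It is well known that $\kappa=2k$ is admissible with an absolute constant. Indeed, let $\Delta=\lfloor(N/4)^{1/(2k)}\rfloor$. If $\Delta\le1$, a tree suffices. Otherwise take an edge-maximal graph with degrees at most $\Delta$ and girth at least $2k+2$. Its vertices of degree less than $\Delta$ are within distance $2k$ of each other. So there are at most $2\Delta^{2k}\le N/2$ of them, and the graph has at least $N\Delta/4$ edges.

\begin{theorem}\label{thm:lb}
Let $\kappa$ be admissible with constant $c$, let $\log n\le Q\le n$, and let $n^{1/k}\le\Lambda\le n$. There is an $n$-vertex network of shortcut quality $O(Q)$ on which every $(k,\Lambda)$-algorithm takes $\Omega_c(R_\kappa(Q,n/\Lambda)/\log^2n)$ rounds.
\end{theorem}

\begin{theorem}\label{thm:sep}
Let $n^{1/k}\le\Lambda\le n/C^k$, for a sufficiently large absolute constant $C$. There is an $n$-vertex network with $D\le3$, all of whose connected induced subgraphs have hop-diameter at most 5, on which every $(k,\Lambda)$-algorithm takes $\Omega((n/\Lambda)^{1/(2k-1)}/\log n)$ rounds. For $k\in\{2,3,5\}$ the same holds with exponent $1/(k-1)$.
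\end{theorem}

On the networks of Theorem~\ref{thm:sep}, part-wise aggregation takes $O(1)$ rounds.

\subsection{The Network}

The parameters are integers $N,t,\beta\ge1$ and a length $\ell$, which is zero or a power of two. For $0\le i\le t$, the vertices $(a,i)$ with $a\in[N]$ form a clique. Clique 0 is the \emph{hub}, and the others are the \emph{sites}. For every site $i$ and every $a$, a path with $\ell$ inner vertices leads from $(a,i)$ to $(a,0)$.

If $\ell>0$, divide the paths of each site into $\lceil N/\beta\rceil$ groups of at most $\beta$ paths. For each group add a complete binary tree with $\ell$ leaves, and join its $j$-th leaf to the $j$-th inner vertex of every path in the group. This tree and these inner vertices form a \emph{bundle}, which is the gadget of \cite{DHK12}.

There are at most $3Nt(\ell+1)$ vertices so far. We will choose the parameters so that this is at most $n$, and pad to $n$ vertices with leaves attached to a hub vertex.

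\begin{lemma}\label{lem:sq}
If $\ell=0$, then $D\le3$ and every connected induced subgraph has hop-diameter at most 5. If $\ell>0$, the shortcut quality is $O(\beta+\log n)$.
\end{lemma}
\begin{proof}
Let $P$ be a cluster, and consider a path with the fewest edges between two vertices in $G[P]$. It meets each clique in at most two vertices, and these are consecutive. The hub separates the sites, so the path meets at most two sites. Hence it consists of $O(1)$ edges and $O(1)$ segments inside bundles. For $\ell=0$ it has at most five edges, and the bound on $D$ is immediate.

Let $\ell>0$. A bundle $W$ has a spanning tree of depth $O(\log n)$, made of the binary tree and the edges from its leaves to the paths. For each component of $G[P\cap W]$, put in the shortcut of $P$ the minimal subtree that contains this component. Then every segment above can be replaced by $O(\log n)$ edges.

An edge of the spanning tree defines a cut of $W$ that is crossed by at most $2\beta+1$ edges of $G[W]$. A component uses that tree edge only if it has vertices on both sides, in which case it contains a crossing edge. The components of all the clusters are disjoint, so at most $2\beta+1$ of them use the tree edge.
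\end{proof}

\subsection{Reduction from Set Disjointness}

In set disjointness, Alice and Bob hold subsets $X,Y$ of an $m$-element set, and must decide whether $X\cap Y=\emptyset$. Every public-coin protocol with error at most $2/5$ exchanges at least $c_0m$ bits, for an absolute constant $c_0>0$ \cite{KS92,Raz92}. Fix $\eta\in(0,1/2)$ whose binary entropy is at most $c_0/2$.

\begin{lemma}\label{lem:red}
Let $\Gamma$ be a connected graph on $[N]$ with girth at least $2k+2$ and $N-1+m$ edges, where $m$ exceeds a large absolute constant. If $t\ge15\Lambda N/(\eta m)$, then the number of rounds of every $(k,\Lambda)$-algorithm for the network above is
\[
\Omega\Big(\frac{m}{N\log n}\Big)\ \text{ if }\ell=0~,\qquad\text{and}\qquad\Omega\Big(\min\Big\{\ell,~\frac{m}{\lceil N/\beta\rceil\log^2n}\Big\}\Big)\ \text{ if }\ell>0~.
\]
\end{lemma}
\begin{proof}
Fix a spanning tree $\Gamma_0$ of $\Gamma$, and let $U$ be the set of the other $m$ edges.

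\emph{The weights.} Give weight 1 to the edges of the paths, of the binary trees and of the padding. In each bundle, also give weight 1 to a single edge between the binary tree and a path. These edges form $N$ trees, and tree $a$ contains all the vertices $(a,i)$. An instance is given by sets $X_1,\dots,X_t\subseteq U$, and we put $X_0=E(\Gamma_0)$. The clique edge $\{(a,i),(b,i)\}$ has weight $n$ if $\{a,b\}\in X_i$. All other edges have weight $(2k+1)n$.

The MST weighs less than $Nn$, so a correct output has at most $\Lambda N$ edges of weight $n$. By the bound on $t$, this means:
\begin{enumerate}
\item[(i)] At most $t/15$ sites keep more than $\eta m$ edges of weight $n$.
\end{enumerate}
A correct output also satisfies:
\begin{enumerate}
\item[(ii)] If $\{a,b\}\in U$ lies in $X_i$ and in no other set, then site $i$ keeps its copy of $\{a,b\}$.
\end{enumerate}
Indeed, any other path between the endpoints of this copy either has an edge of weight $(2k+1)n$, or projects to a walk from $a$ to $b$ in $\Gamma$ that avoids $\{a,b\}$. Such a walk has at least $2k+1$ edges. In both cases the path weighs at least $(2k+1)n$.

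\emph{The protocol.} Let Alice and Bob hold $X,Y\subseteq U$. They exchange $|X|$ and $|Y|$, and answer ``intersecting'' if $|X|+|Y|>m$. Otherwise they publicly choose a uniform site $i$ and a uniform permutation $\pi$ of $U$. Alice sets $X_i=\pi(X)$. For each other site, Bob independently chooses a uniform subset of $U\setminus\pi(Y)$ of size $|X|$. They simulate the algorithm, so that Alice learns the set $X'\subseteq X_i$ kept by site $i$. If $|X'|>\eta m$, they answer ``intersecting''. Otherwise Alice sends $X'$, using $c_0m/2+O(1)$ bits, and they answer ``intersecting'' exactly when $X'\cap\pi(Y)\ne\emptyset$.

If $X\cap Y\ne\emptyset$, then by (ii) the answer is right whenever the output is correct. Suppose that $X\cap Y=\emptyset$. Given $\pi(Y)$, the sets $X_1,\dots,X_t$ are independent uniform $|X|$-subsets of $U\setminus\pi(Y)$, whatever $i$ is. So $i$ is independent of the instance and of the output. The protocol errs only if $|X'|>\eta m$, and by (i) this has probability at most $1/3+1/15=2/5$. It follows that the simulation must exchange $\Omega(m)$ bits.

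\emph{The simulation.} Let the algorithm take $r$ rounds. If $\ell=0$, Alice simulates site $i$ and Bob simulates the rest. Only $N$ edges join the two parts, so they exchange $O(rN\log n)$ bits.

Let $\ell>0$ and $r\le\ell/2$. We use the moving cut of \cite{DHK12}. The vertices of site $i$ get position 0, and the $j$-th inner vertices of its paths get position $j$. A vertex in one of its binary trees gets the smallest index of a leaf below it. All other vertices get position $\ell+1$. Only edges of these binary trees join positions that differ by more than 1. At most one edge per level of a tree passes over any given position.

After $\tau$ rounds, Alice will know the states at positions at most $\ell-\tau$, and Bob those at positions at least $\tau+1$. This holds for $\tau=0$. In round $\tau+1\le\ell/2$, Alice lacks only messages sent from positions above $\ell-\tau$ to positions below $\ell-\tau$. Bob knows their senders. Symmetrically, Bob lacks only messages that pass over position $\tau+1$, and Alice knows their senders. There are $O(\lceil N/\beta\rceil\log n)$ such messages, so the simulation exchanges $O(r\lceil N/\beta\rceil\log^2n)$ bits.
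\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorems~\ref{thm:lb} and~\ref{thm:sep}]
Let $s=n/\Lambda\le n^{1-1/\kappa}$. Constants may depend on $c$. Suppose that $N\le n$ and that $N^{1/\kappa}$ exceeds a large constant. Admissibility gives a graph $\Gamma$ for Lemma~\ref{lem:red} with $m=\Omega(N^{1+1/\kappa})$, after we add bridges to make it connected. Take $t=\lceil15\Lambda N/(\eta m)\rceil$. This is $O(\Lambda N^{-1/\kappa})$, because $\Lambda\ge N^{1/\kappa}$. So the network fits in $n$ vertices provided that
\begin{equation}\label{eq:fit}
N^{1-1/\kappa}(\ell+1)\le c_1s~,
\end{equation}
for a small constant $c_1\le1$. Note that \eqref{eq:fit} implies $N\le n$. We give one network for each term of $R_\kappa(Q,s)$, and Theorem~\ref{thm:lb} follows by choosing the one with the largest bound.

\emph{The term $Q$.} Take a cycle of length $\lfloor Q\rfloor$, padded with leaves. Its shortcut quality is $O(Q)$. Give one cycle edge $e$ weight $n^2$, give an opposite edge weight 1 or $(2k+1)n^2$, and give all other edges weight 1. In the first case lightness forbids $e$, and in the second case stretch requires it. The endpoints of $e$ need $\Omega(Q)$ rounds to tell the cases apart.

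\emph{The term $s^{1/(\kappa-1)}$.} We may assume that this term exceeds a large constant, since otherwise it is $O(Q)$. Take $\ell=0$ and $N=\lfloor(c_1s)^{\kappa/(\kappa-1)}\rfloor$. Then \eqref{eq:fit} holds and $N^{1/\kappa}=\Theta(s^{1/(\kappa-1)})$. Lemma~\ref{lem:red} gives $\Omega(s^{1/(\kappa-1)}/\log n)$ rounds. Together with Lemma~\ref{lem:sq}, this also proves Theorem~\ref{thm:sep}: take $\kappa=2k$, or $\kappa=k$ for $k\in\{2,3,5\}$, and note that $s\ge C^k$ makes the term at least $\sqrt C$.

\emph{The third term.} Let $\beta=\lceil\min\{Q,\sqrt s\}\rceil$, so that the term is $\Theta(\beta(s/\beta)^{1/\kappa})$. We may assume that $(s/\beta)^{1/\kappa}$ exceeds a large constant, since otherwise the term is $O(Q)$. Take $N=\lfloor c_1s/(3\beta)\rfloor$, and let $\ell$ be the power of two in $[\beta N^{1/\kappa},2\beta N^{1/\kappa})$. Then \eqref{eq:fit} holds, and the shortcut quality is $O(Q)$ by Lemma~\ref{lem:sq}. Since $N=\Omega(\beta)$, we have $\lceil N/\beta\rceil=O(N/\beta)$. Lemma~\ref{lem:red} gives $\Omega(\beta N^{1/\kappa}/\log^2n)$ rounds, as required.
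\end{proof}

\begin{remark}[Universal optimality]
On every network $G$, deciding whether a given subgraph is connected and spanning takes $\tilde\Omega(\SQ(G))$ rounds, even when the topology is known \cite{HWZ21}. Give the edges of the subgraph weight 1 and the other edges weight $n^3$. The weight of any spanner of lightness $O(n)$ then reveals the answer. Following \cite{HWZ21}, require that all vertices learn the weight of the solution, which costs our algorithms $O(D)$ more rounds. Then, for known topologies, fixed $\eps$ and $k=\Omega(\log n/\log\log n)$, the $\tO(\SQ(G))$ bound given by Theorem~\ref{thm:main} is optimal on every network, up to polylogarithmic factors.
\end{remark}

\end{document}
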